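\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Mixt}{Mixt}
\DeclareMathOperator{\Sec}{Sec}

\title{Second Secants of Decomposable \\ Graphical Models from Four Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Alexandr, Coons and Sturma: the second secant variety of a discrete decomposable graphical model has the expected dimension whenever the graph is not a clique star. We exhibit one explicit point at which the Jacobian has full rank, and we verify this by comparing coefficients in four variables. The argument also applies to many non-decomposable graphs.
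\end{abstract}

\section{Introduction}

A discrete graphical model $\M_G$ is a family of joint distributions whose interactions are confined to the cliques of an undirected graph $G$; see~\cite{lauritzen, sullivant}. When data come from two unlabeled groups, each described by $\M_G$, the observed distribution lies in the second mixture model
\[
\Mixt^2(\M_G) := \{\pi p + (1-\pi) q : 0<\pi<1 \text{ and } p,q \in \M_G\}.
\]
A parameter count bounds its dimension by $2\dim(\M_G)+1$, the \emph{expected dimension}. Equality means that a generic mixture determines $(\pi,p,q)$ up to finitely many choices.

Alexandr, Coons and Sturma~\cite[Section 4]{acs} proved that equality holds for every decomposable graph that is not a clique star. Their proof uses Draisma's tropical bound~\cite{draisma}, which calls for a hyperplane that splits the columns of the design matrix into two sets of full rank. They give such hyperplanes for the binary models of the path $P_4$ and of the graph $P_3 \sqcup P_1$. They then show how to extend a hyperplane when a node, a state or a clique is added, analyze the graphs with three maximal cliques, and induct on the number of cliques. Tropical bounds for mixtures of hierarchical models also appear in the work of Mont\'ufar and Morton~\cite{mm}.

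The Jacobian of these mixtures was studied earlier by Stanghellini and Vantaggi~\cite{sv}, who used non-adjacent pairs of nodes to determine when its rank is full at all parameters with nonzero interaction terms. They also state that the rank is generically full for the remaining graphs, other than two disjoint cliques. That statement needs a further restriction, as the binary path $P_3$ has expected dimension $11$ inside a simplex of dimension $7$. We use no results from these papers.

This note proves the theorem of~\cite{acs} by evaluating the Jacobian at a single point. One component of the mixture is uniform, and the other is proportional to
\[
t(i) = i_1\,(i_2+i_3)\,i_4,
\]
where $i_1,\dots,i_4$ are the states of four suitably chosen nodes. The special role of $P_4$ and $P_3 \sqcup P_1$ was discovered in~\cite{acs}, and the Jacobian criterion goes back to Terracini~\cite{terracini}. Our contribution is the point $t$, together with the observation that the rank condition can be checked on sixteen states at a time, regardless of the rest of the graph. No induction or matrix rank computation is then needed. Section~\ref{sec:prelim} fixes notation and recalls the criterion. Section~\ref{sec:dimension} finds the four nodes, checks the criterion and concludes with Theorem~\ref{thm:main}. Section~\ref{sec:discussion} records two further consequences of the proof.

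\section{Preliminaries}\label{sec:prelim}

In this section, we describe a graphical model by a linear space of functions and express the dimension problem in terms of that space.

\subsection{Undirected Graphical Models}

Let $G=(V,E)$ be a finite undirected graph. Each node $v$ carries a random variable with states $[d_v]=\{1,\dots,d_v\}$, where $d_v \geq 2$ as in~\cite[Section 4]{acs}. The joint state space is $\cR=\prod_{v\in V}[d_v]$. We view vectors in $\R^{\cR}$ as functions on $\cR$, and we take products, exponentials and logarithms pointwise.

\begin{definition}
Let $L_G \subseteq \R^{\cR}$ be the span of all functions that depend only on the coordinates $(i_v)_{v\in C}$ for some clique $C$ of $G$. The \emph{graphical model} $\M_G$ is the set of positive probability distributions $p$ on $\cR$ with $\log p \in L_G$.
\end{definition}

Thus $L_G$ is the row span of the design matrix, called the $A$-matrix in~\cite{acs}. It contains the constants, so the cone $\R_{>0}\cdot\M_G$ equals $\exp(L_G)$, and $\dim (L_G) = \dim(\M_G)+1$.

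A graph is \emph{decomposable} if and only if every cycle of length at least four has a chord~\cite[Proposition 2.5]{lauritzen}. The graphs excluded from the theorem are the following.

\begin{definition}
A graph is a \emph{clique star} if its maximal cliques are $C_1\cup S,\dots,C_k\cup S$ for pairwise disjoint sets $C_1,\dots,C_k,S$. We allow $k=1$ and $S=\emptyset$.
\end{definition}

\subsection{Mixture Models and Secant Varieties}

The set $\Mixt^2(\M_G)$ is semialgebraic, and its Zariski closure is the second secant variety $\Sec^2(\overline{\M_G})$. The dimension of a semialgebraic set is the largest dimension of a smooth submanifold that it contains. It agrees with the dimension of the Zariski closure and does not increase under polynomial maps~\cite[Section 2.8]{bcr}. The next lemma is the easy direction of Terracini's lemma, written in logarithmic coordinates.

\begin{lemma}\label{lem:terracini}
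Let $t$ be a positive function with $\log t\in L_G$. Suppose that $f=0$ is the only function for which both $f$ and $tf$ lie in $L_G$. Then $\dim(\Mixt^2(\M_G)) = 2\dim(\M_G)+1$.
\end{lemma}

\begin{proof}
The mixture model is a polynomial image of $(0,1)\times\M_G\times\M_G$, which gives the upper bound. For the lower bound, consider the map
\[
L_G\times L_G \longrightarrow \R_{>0}\cdot\Mixt^2(\M_G), \qquad (f,g)\longmapsto e^f+e^g.
\]
Its differential at $(\log t,0)$ is $(f,g)\mapsto tf+g$. If $tf+g=0$, then $tf\in L_G$, so $f=0$ and hence $g=0$. The map is therefore an immersion near this point, and the cone over $\Mixt^2(\M_G)$ has dimension at least $2\dim(L_G)=2\dim(\M_G)+2$. Normalizing to total mass one lowers the dimension by one.
\end{proof}

\section{Dimensions of Second Secants}\label{sec:dimension}

We construct the function $t$ from four distinct nodes, labeled $1,2,3,4$, that satisfy
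\begin{equation}\label{eq:pattern}
\{2,3\}\in E \qquad\text{and}\qquad \{1,3\},\ \{1,4\},\ \{2,4\}\notin E.
\end{equation}
This configuration is drawn in Figure~\ref{fig:pattern}. The following example explains the role of the edge.

\begin{example}
Assume~\eqref{eq:pattern} and try $t=i_1i_4$. The criterion of Lemma~\ref{lem:terracini} fails, because $f=1/i_1$ and $tf=i_4$ both lie in $L_G$. The edge $\{2,3\}$ lets us multiply $t$ by $i_2+i_3$. The same $f$ then gives $tf=(i_2+i_3)i_4$, which couples the non-adjacent nodes $2$ and $4$ and so lies outside $L_G$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle, draw, thick, inner sep=0.6mm}]
\node (1) at (0,0) {$1$};
\node (2) at (1.5,0) {$2$};
\node (3) at (3,0) {$3$};
\node (4) at (4.5,0) {$4$};
\draw[thick, dashed] (1) -- (2);
\draw[thick] (2) -- (3);
\draw[thick, dashed] (3) -- (4);
\end{tikzpicture}
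\caption{Condition~\eqref{eq:pattern}. Each dashed edge may be present or absent.}
\label{fig:pattern}
\end{figure}

We first show that four such nodes exist.

\begin{lemma}\label{lem:nodes}
A decomposable graph that is not a clique star has four distinct nodes satisfying~\eqref{eq:pattern}.
\end{lemma}

\begin{proof}
Let $S$ be the set of nodes adjacent to all other nodes. If every connected component of $G-S$ were complete, then $G$ would be a clique star. So $G-S$ contains a path $1 - 2 - 3$ with $\{1,3\}\notin E$. Since $2\notin S$, some other node is not adjacent to $2$. It differs from $1$ and $3$, and we call it $4$. It cannot be adjacent to both $1$ and $3$, as this would create a chordless four-cycle. After exchanging the labels $1$ and $3$ if necessary, we have $\{1,4\}\notin E$.
\end{proof}

The next lemma holds for any graph and contains the only computation in the proof.

\begin{lemma}\label{lem:key}
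Suppose that $G$ has four distinct nodes satisfying~\eqref{eq:pattern}, and let $t(i)=i_1(i_2+i_3)i_4$. If both $f$ and $tf$ lie in $L_G$, then $f=0$.
\end{lemma}

\begin{proof}
Restrict each of $(x,y,z,w)=(i_1,i_2,i_3,i_4)$ to two of its values, and fix all other coordinates. The resulting boxes of sixteen states cover $\cR$, so it suffices to show that $f$ vanishes on each box.

By~\eqref{eq:pattern}, every clique meets $\{1,2,3,4\}$ in a subset of $\{1,2\}$, $\{2,3\}$ or $\{3,4\}$. On the box, every element of $L_G$ therefore has the form $\alpha(x,y)+\beta(y,z)+\gamma(z,w)$. Since $x$ takes only two positive values, any function of $x$ is affine in $x$ and also affine in $1/x$. The same is true of $w$. Hence we can write
\[
f=f_0(y,z)+\frac{f_1(y)}{x}+\frac{f_2(z)}{w}
\qquad\text{and}\qquad
tf=g_0(y,z)+g_1(y)\,x+g_2(z)\,w.
\]
Multiplying the first expression by $t=xw(y+z)$ gives
\[
(y+z)\big(f_0(y,z)\,xw+f_1(y)\,w+f_2(z)\,x\big)=g_0(y,z)+g_1(y)\,x+g_2(z)\,w.
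\]
The functions $1,x,w,xw$ are linearly independent on a $2\times2$ grid. Comparing coefficients for fixed $y$ and $z$, and using $y+z>0$, we obtain
\[
f_0=0,\qquad (y+z)f_1(y)=g_2(z),\qquad (y+z)f_2(z)=g_1(y).
\]
Subtracting the middle equation at the two values of $z$ shows that $f_1(y)$ is a constant $c$. Then $(y+z)c=g_2(z)$ for two different values of $y$, so $c=0$. Symmetrically, the last equation gives $f_2=0$. Thus $f$ vanishes on the box.
\end{proof}

The theorem of Alexandr, Coons and Sturma now follows.

\begin{theorem}\label{thm:main}
If $G$ is decomposable and is not a clique star, then for all numbers of states $d_v\geq2$,
\[
\dim\big(\Mixt^2(\M_G)\big)=\dim\big(\Sec^2(\overline{\M_G})\big)=2\dim(\M_G)+1.
\]
\end{theorem}

\begin{proof}
Choose four nodes as in Lemma~\ref{lem:nodes}, and let $t(i)=i_1(i_2+i_3)i_4$. This function is positive, and $\log t\in L_G$ because $\{1\}$, $\{2,3\}$ and $\{4\}$ are cliques. By Lemma~\ref{lem:key}, it satisfies the hypothesis of Lemma~\ref{lem:terracini}.
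\end{proof}

\section{Discussion}\label{sec:discussion}

The proof also bears on two directions proposed in~\cite[Section 6]{acs}.

\medskip\noindent
\textbf{Non-decomposable graphs.} Decomposability entered only in Lemma~\ref{lem:nodes}, where it ruled out a chordless four-cycle. The conclusion of Theorem~\ref{thm:main} therefore holds for every graph with four nodes satisfying~\eqref{eq:pattern}. These include all graphs with an induced $P_4$ or $P_3\sqcup P_1$, and in particular all cycles of length at least five. Some hypothesis is needed: the binary four-cycle has $2\dim(\M_G)+1=17$, while its simplex has dimension $15$. We do not treat the graphs in which~\eqref{eq:pattern} does not occur.

\medskip\noindent
\textbf{Joins.} Let $G$ and $H$ be graphs on the same variables whose union satisfies~\eqref{eq:pattern}, and say that $\{2,3\}$ is an edge of $G$. Then $\log t\in L_G$, and Lemma~\ref{lem:key} for $G\cup H$ shows that $(f,g)\mapsto tf+g$ is injective on $L_G\times L_H$. By the argument of Lemma~\ref{lem:terracini}, the mixtures of a distribution in $\M_G$ with a distribution in $\M_H$ form a set of dimension $\dim(\M_G)+\dim(\M_H)+1$.

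\begin{thebibliography}{9}

\bibitem{acs}
Y.~Alexandr, J.~I. Coons, and N.~Sturma.
Mixtures of discrete decomposable graphical models.
\emph{Algebraic Statistics}, 15(2):269--293, 2024. Section numbers refer to arXiv:2401.15950.

\bibitem{bcr}
J.~Bochnak, M.~Coste, and M.-F. Roy.
\emph{Real Algebraic Geometry}.
Springer, 1998.

\bibitem{draisma}
J.~Draisma.
A tropical approach to secant dimensions.
\emph{Journal of Pure and Applied Algebra}, 212(2):349--363, 2008.

\bibitem{lauritzen}
S.~L. Lauritzen.
\emph{Graphical Models}.
Oxford University Press, 1996.

\bibitem{mm}
G.~Mont\'ufar and J.~Morton.
Dimension of marginals of Kronecker product models.
\emph{SIAM Journal on Applied Algebra and Geometry}, 1(1):126--151, 2017.

\bibitem{sv}
E.~Stanghellini and B.~Vantaggi.
Identification of discrete concentration graph models with one hidden binary variable.
\emph{Bernoulli}, 19(5A):1920--1937, 2013.

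\bibitem{sullivant}
S.~Sullivant.
\emph{Algebraic Statistics}.
American Mathematical Society, 2018.

\bibitem{terracini}
A.~Terracini.
Sulle $V_k$ per cui la variet\`a degli $S_h$ $(h+1)$-seganti ha dimensione minore dell'ordinario.
\emph{Rendiconti del Circolo Matematico di Palermo}, 31:392--396, 1911.

\end{thebibliography}

\end{document}
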